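\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\inst}[1]{\langle #1\rangle}
\newcommand{\Sys}{\mathrm{Sys}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\rHML}{\mathrm{recHML}}
\newcommand{\sHML}{\mathrm{sHML}}
\newcommand{\snf}{\mathrm{sHML}_{\mathrm{nf}}}
\newcommand{\sdet}{\mathrm{sHML}_{\mathrm{det}}}
\newcommand{\tru}{\mathsf{tt}}
\newcommand{\fls}{\mathsf{ff}}
\newcommand{\mx}{\mathsf{max}\,}
\newcommand{\rec}{\mathsf{rec}\,}
\newcommand{\id}{\mathsf{id}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sys}{\mathrm{sys}}
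\newcommand{\hd}{\mathrm{hd}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\pass}{\mathrm{pass}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\fork}{\mathrm{fork}}
\newcommand{\wk}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\tto}{\blacktriangleright}

\title{The Exact Power of Bidirectional Runtime Enforcement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bidirectional enforcement monitors edit both the inputs and the outputs of a system. Aceto, Cassar, Francalanza and Ing\'olfsd\'ottir proved that they enforce the normal forms of $\sHML$, the safety fragment of Hennessy--Milner logic with recursion and data. We determine exactly what these monitors enforce. A formula of the full logic is enforceable, by a monitor of any kind, if and only if it is equivalent to a \emph{deterministic} safety formula, and action disabling monitors always suffice. The deterministic fragment lies strictly between the normal forms and $\sHML$, and deciding whether an $\sHML$ formula is enforceable is $\Sigma^0_2$-complete. Monitors extended with a fork operator enforce exactly $\sHML$.
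\end{abstract}

\section{Introduction}

\emph{Runtime enforcement} \cite{Sch00,LBW05} places a monitor between a system and its environment, and lets it edit their interaction so that a specification is met. The basic question about a class of monitors is which specifications it can enforce. Aceto, Cassar, Francalanza and Ing\'olfsd\'ottir \cite{Bi23} study this question for \emph{bidirectional} monitors, which may disable, enable or adapt both inputs and outputs. Their specifications come from $\rHML$, a branching-time logic whose modalities bind the ports and payloads of actions. Their main theorem states that every formula of $\snf$, a class of normal forms within the safety fragment $\sHML$, is enforceable by a monitor that only disables actions.

That theorem leaves two questions open. The first is how much of $\sHML$ is enforceable. Formulas can be normalised when each data variable is used only in the modality that binds it \cite[Section~5]{Bi23}, but normalisation fails in general \cite{Data25}. This failure does not tell us whether some other monitor would work. The second question is whether anything outside $\sHML$ is enforceable. Cassar \cite{Cas20} gives a negative answer for monitors that only drop actions, whereas bidirectional monitors can also create and replace them.

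We answer both questions. Our contributions are:
\begin{enumerate}
\item[(i)] An exact characterisation (Theorem~\ref{thm:main}). A $\rHML$ formula is enforceable if and only if it is equivalent to a formula of the deterministic fragment $\sdet$. The result holds for every property that is insensitive to silent steps, whether or not a formula defines it. Enabling and adapting actions add no power, and eventual transparency can be achieved whenever plain transparency can.
\item[(ii)] Two separations (Theorem~\ref{thm:strict}). The fragment $\sdet$ is strictly more expressive than $\snf$, so our synthesis enforces more properties than that of \cite{Bi23}. It is strictly less expressive than $\sHML$, so $\sHML$ as a whole is \emph{not} enforceable in that model.
\item[(iii)] The degree of the decision problem (Theorem~\ref{thm:undec}). Enforceability of $\sHML$ formulas is $\Sigma^0_2$-complete.
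\item[(iv)] An extension of the model by a fork operator, under which the enforceable properties are exactly those of $\sHML$ (Theorem~\ref{thm:fork}). Its synthesis is compositional and needs no normal form.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\emph{The Model.}
We follow \cite{Bi23}. There is a countably infinite set of ports $a,b$ and a set of values $v,w$, among which we fix a default value $v_0$. The set $\Act$ of visible actions $\alpha,\beta$ consists of inputs $a?v$ and outputs $a!v$. Systems are states of labelled transition systems (LTSs) over $\Act\cup\{\tau\}$. We write $p\wk{\alpha}q$ for $p\,(\xrightarrow{\tau})^*\xrightarrow{\alpha}q$ and extend this to traces $t\in\Act^*$, reading $\wk{\varepsilon}$ as $(\xrightarrow{\tau})^*$. The set of traces of $p$ is $\tr(p)$.

A system does not choose the payloads it receives. Accordingly, $\Sys$ consists of the \emph{receptive} states of arbitrary LTSs: those from which every reachable state with an $a?v$ transition has an $a?w$ transition for every $w$. We write $\sim$ for strong bisimilarity, and $\approx$ for the coarser bisimilarity with respect to the relations $\wk{\alpha}$, $\alpha\in\Act$. A \emph{property} is a subclass $P$ of $\Sys$ that is closed under $\approx$.

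A set $L\subseteq\Act^*$ is \emph{input-closed} if $t\,a?v\in L$ implies $t\,a?w\in L$ for all $w$. It is a \emph{safety language} if it is also nonempty and prefix-closed. Put
\[
t^{-1}L=\{t'\mid tt'\in L\},\qquad \Sys(L)=\{p\in\Sys\mid \tr(p)\subseteq L\}.
\]
The system $\sys(t,q)$ performs $t$ and then behaves as $q$. Formally, $\sys(\varepsilon,q)=q$, and $\sys(\alpha t,q)$ has an $\alpha$ transition to $\sys(t,q)$. If $\alpha=a?v$, it also has an $a?w$ transition to the inactive state $\nil$ for each $w\ne v$. For a safety language $L$ and $q\in\Sys$,
\begin{equation}\label{eq:sys}
\sys(t,q)\in\Sys(L)\iff q\in\Sys(t^{-1}L).
\end{equation}
In particular, $L$ is the set of all traces of members of $\Sys(L)$.

\medskip\noindent
\emph{The Logic.}
Safety formulas are given by
\[
\varphi,\psi::=\tru\mid\fls\mid\textstyle\bigwedge_{i\in I}\varphi_i\mid[\pi,c]\varphi\mid\mx X.\varphi\mid X\qquad(I\text{ finite}).
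\]
A pattern $\pi$ is $(x)?(y)$ or $(x)!(y)$. It binds a port variable $x$ and a value variable $y$ in the condition $c$ and in the \emph{continuation} $\varphi$. Conditions are total predicates. We assume only that they include equalities between terms and are closed under substitution and the Boolean connectives. We omit conditions that are $\mathsf{true}$. Formulas are closed, their binders are distinct, and their fixpoint variables are guarded by necessities.

Satisfaction is the largest relation $\models$ obeying the following clauses \cite[Section~5.1]{Bi23}.
\begin{itemize}
\item No system satisfies $\fls$.
\item A system satisfying a conjunction satisfies each conjunct.
\item A system satisfying $\mx X.\varphi$ satisfies $\varphi\{\mx X.\varphi/X\}$.
\item If $p\models[\pi,c]\varphi$, $p\wk{\alpha}q$, and $\alpha$ matches $\pi$ with a substitution $\sigma$ that makes $c$ true, then $q\models\varphi\sigma$.
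\end{itemize}
We put $\sem\varphi=\{p\in\Sys\mid p\models\varphi\}$. The full logic $\rHML$ adds disjunctions, possibility modalities and least fixpoints. Its modalities range over $\wk\alpha$, so by the bisimulation invariance of the modal $\mu$-calculus every $\rHML$ formula denotes a property.

By rewriting $\fls\wedge\varphi$ and $\mx X.\fls$ to $\fls$, we may assume that $\fls$ occurs in a safety formula only as the whole formula or in a \emph{violating} necessity $[\pi,c]\fls$.

A formula is \emph{blind} if the condition attached to an input pattern $(x)?(y)$ never mentions $y$; later conditions may do so. As in \cite{Bi23}, $\sHML$ consists of the blind safety formulas. In $\snf$, every conjunction is in addition a conjunction of necessities that are pairwise disjoint for all values of their free variables, and every fixpoint binds a variable that occurs in its body.

We need some notation for scopes. The \emph{level} $\ell(u)$ of a subformula occurrence $u$ is the number of necessities strictly enclosing it. A \emph{stack} $s$ is a finite sequence of port--value pairs. We write $s|_j$ for its prefix of length $j$, and $s\alpha$ for $s$ extended by the port and payload of $\alpha$. If $|s|=\ell(u)$, the closed formula $u\inst s$ is obtained from $u$ by replacing its free fixpoint variables by their fixpoint formulas, innermost first, and its free data variables by the corresponding entries of $s$.

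The \emph{head} $\hd(u)$ is the set of necessity occurrences reached from $u$ by descending through conjunctions and fixpoints, and jumping from variables to their binders. The patterns enclosing $r\in\hd(u)$ are the outermost $\ell(r)$ of those enclosing $u$. By unfolding fixpoints, for $u\neq\fls$ we get
\begin{equation}\label{eq:head}
\sem{u\inst s}=\textstyle\bigcap_{r\in\hd(u)}\sem{r\inst{s|_{\ell(r)}}}.
\end{equation}

\begin{defi}[Deterministic formulas]
A safety formula $\varphi$ is \emph{deterministic} if the following holds whenever $u$ is $\varphi$ or the continuation of a necessity in $\varphi$: for every stack of length $\ell(u)$, no action satisfies the pattern and condition of two distinct members of $\hd(u)$. We write $\sdet$ for the deterministic formulas of $\sHML$.
\end{defi}

In a normal form, every nonempty head consists of the necessities of a single conjunction. Hence $\snf\subseteq\sdet$. The new freedom in $\sdet$ is that a head may contain necessities of different levels.

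\begin{exa}\label{ex:formulas}
Consider
\begin{align*}
\varphi_{\mathrm{reply}}&=\mx X.[(x)!(y)]\bigl(X\wedge[(z)?(y'),z\ne x]\fls\bigr),\\
\varphi_{\mathrm{alt}}&=\mx X.[(x)!(y)]\bigl(X\wedge[(z)!(y'),z=x]\fls\bigr).
\end{align*}
The first formula says that, after an initial block of outputs, an input is accepted only on the port used last. It is deterministic, since its inner head contains one output necessity and one input necessity. The second says that no two consecutive outputs of the initial block use the same port. It is not deterministic.
\end{exa}

\medskip\noindent
\emph{Rule Schemes.}
The following automata are our intermediate form between formulas and monitors.

\begin{defi}[Schemes]
A \emph{scheme} $A$ is a finite set of \emph{rules}, with an initial subset $I_A$. A rule $r$ has a level $\ell(r)\in\mathbb N$, a direction (input or output), and a condition on a stack of length $\ell(r)$ and the port and payload of the current action. It is either \emph{violating}, or has a set $\nxt(r)$ of rules of level at most $\ell(r)+1$. Initial rules have level $0$.

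A \emph{token} is a pair $(r,s)$ with $|s|=\ell(r)$. It \emph{fires} on $\alpha$ if $\alpha$ has the direction of $r$ and the condition of $r$ holds of $s$ and $\alpha$. For a set $H$ of rules of level at most $|s|$, put $H\inst s=\{(r,s|_{\ell(r)})\mid r\in H\}$. A set $\Gamma$ of tokens \emph{rejects} $\alpha$ if one of its violating tokens fires on $\alpha$. Otherwise it moves to
\[
\Gamma\cdot\alpha=\textstyle\bigcup\{\nxt(r)\inst{s\alpha}\mid (r,s)\in\Gamma\text{ fires on }\alpha\}.
\]
The language $L(\Gamma)$ consists of the traces that $\Gamma$ reads without rejecting, and $L(A)=L(I_A\inst\varepsilon)$.

The scheme is \emph{deterministic} if at most one token fires on any given action in $I_A\inst\varepsilon$, and likewise in each $\nxt(r)\inst s$ with $|s|=\ell(r)+1$. It is \emph{blind} if its input rules do not mention the current payload.
\end{defi}

Note that $L(\emptyset)=\Act^*$ and $L(\Gamma\cup\Gamma')=L(\Gamma)\cap L(\Gamma')$.

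A safety formula $\varphi\ne\fls$ gives a scheme whose rules are its necessity occurrences. The initial set is $\hd(\varphi)$, and $\nxt(r)$ is the head of the continuation of $r$. This scheme is deterministic exactly when $\varphi$ is, and we write $L(\varphi)$ for its language.

If $\varphi$ is blind then $L(\varphi)$ is input-closed. To treat monitors that test input payloads, we let $\sHML^+$ consist of $\fls$ and all safety formulas with an input-closed language. Its deterministic formulas form $\sdet^+$.

\begin{lem}\label{lem:traces}
For every safety formula $\varphi\ne\fls$, we have $\sem\varphi=\Sys(L(\varphi))$.
\end{lem}
\begin{proof}
Read a token $(r,s)$ as the formula $r\inst s$. If $p$ satisfies all tokens of $\Gamma$ and $p\wk\alpha q$, then $\Gamma$ does not reject $\alpha$, and $q$ satisfies all tokens of $\Gamma\cdot\alpha$ by \eqref{eq:head}. Induction on traces gives the inclusion from left to right.

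Conversely, relate $p$ to $u\inst s$ whenever $u\ne\fls$ and $\tr(p)\subseteq L(\hd(u)\inst s)$. This relation obeys the clauses for $\models$. Indeed, passing to a conjunct shrinks the head, and unfolding a fixpoint preserves it. If $u$ is a necessity, $p\wk\alpha q$ and $(u,s)$ fires on $\alpha$, then $u$ is not violating and $\tr(q)\subseteq L(\nxt(u)\inst{s\alpha})$. Hence the relation is contained in $\models$.
\end{proof}

\begin{lem}\label{lem:unfold}
From a scheme $A$ one can construct a safety formula $\varphi$ with $L(\varphi)=L(A)$. If $A$ is deterministic, or blind, then so is $\varphi$.
\end{lem}
\begin{proof}
We define a formula $F(r,\bar z)$ for a rule $r$ and a list $\bar z$ of $\ell(r)$ pairs of data variables. If the call is nested inside a call with the same arguments, it returns the variable $X_{r,\bar z}$. Otherwise take a fresh pair $z$. Let $\pi$ be the pattern that binds $z$ in the direction of $r$, and let $c$ be the condition of $r$ on $\bar z$ and $z$. Return $[\pi,c]\fls$ if $r$ is violating, and otherwise
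\[
\mx X_{r,\bar z}.\,[\pi,c]\textstyle\bigwedge_{r'\in\nxt(r)}F\bigl(r',(\bar z z)|_{\ell(r')}\bigr).
\]
Put $\varphi=\bigwedge_{r\in I_A}F(r,\varepsilon)$, reading empty conjunctions as $\tru$ and renaming binders apart.

Suppose that there were an infinite chain of nested calls, and let $j$ be the least level occurring infinitely often in it. From some point on all levels are at least $j$, so the first $j$ entries of the list no longer change. Some rule of level $j$ then recurs with the same list, which ends the chain. By K\"onig's lemma, $\varphi$ is therefore finite.

Map a token of $\varphi$ whose necessity was created by $F(r,\bar z)$ to the token of $A$ consisting of $r$ and the values of $\bar z$. The head of the continuation of this necessity has exactly one member for each $r'\in\nxt(r)$, created by a call with arguments $(r',(\bar zz)|_{\ell(r')})$. So the map preserves initial tokens, firing, violation and successors. The equality of the languages and the preservation of determinism follow. Blindness is preserved because the conditions are copied.
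\end{proof}

\section{The Bidirectional Enforcement Model}

We recall the monitors of \cite[Section~3]{Bi23}:
\[
m,n::=(\pi,c,\xi).m\mid\textstyle\sum_{i\in I}m_i\mid\rec X.m\mid X\qquad(I\text{ finite}).
\]
Here $\pi$ is a pattern or $\bullet$. The component $\xi$ is $\bullet$, or an action whose port is a port name or port variable and whose payload is a term. At most one of $\pi,\xi$ is $\bullet$, and if neither is, they have the same direction.

If $\gamma\in\Act\cup\{\bullet\}$ matches $\pi$ with a substitution $\sigma$ that makes $c$ true, the prefix $(\pi,c,\xi).m$ has a \emph{transition on $\gamma$}, labelled $\gamma\tto\xi\sigma$, to $m\sigma$. A sum has the transitions of its summands, and a recursion has those of its unfolding. We write $(\pi,c).m$ for the prefix that reproduces the matched action, and $0$ for the empty sum. The identity monitor is $\id=\rec X.\bigl(((x)?(y)).X+((x)!(y)).X\bigr)$.

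It is convenient to present instrumentation in two stages. A \emph{step} $m\xrightarrow{\gamma/\mu}n$ records the action $\gamma$ performed by the system and the action $\mu$ seen by the environment.

\begin{defi}[Steps and instrumentation]\label{def:steps}
A transition from $m$ to $n$ gives a step from $m$ to $n$ as follows.
\begin{center}
\begin{tabular}{lccc}
&transition for outputs&transition for inputs&step\\\hline
forwarding or adapting&$\alpha\tto\beta$&$\beta\tto\alpha$&$\alpha/\beta$\\
disabling&$\alpha\tto\bullet$&$\bullet\tto\alpha$&$\alpha/\tau$\\
enabling&$\bullet\tto\beta$&$\beta\tto\bullet$&$\bullet/\beta$
\end{tabular}
\end{center}
There is also a \emph{default} step $m\xrightarrow{\alpha/\alpha}\id$ whenever $\alpha$ is an output, $m$ has no transition on $\alpha$, and $m$ has no transition $\bullet\tto\beta$ with $\beta$ an output.

The monitored system has a transition $m[p]\xrightarrow{\mu}n[q]$ in exactly three cases:
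\begin{itemize}
\item $m\xrightarrow{\alpha/\mu}n$ and $p\xrightarrow{\alpha}q$ for some $\alpha\in\Act$;
\item $m\xrightarrow{\bullet/\mu}n$ and $q=p$;
\item $\mu=\tau$, $n=m$ and $p\xrightarrow{\tau}q$.
\end{itemize}
\end{defi}

These are the eight instrumentation rules of \cite{Bi23}, regrouped. A sequence of steps $\gamma_1/\mu_1,\dots,\gamma_k/\mu_k$ \emph{consumes} the trace obtained from $\gamma_1\cdots\gamma_k$ by erasing $\bullet$.

A monitor is \emph{disabling} if each of its prefixes reproduces the matched action, suppresses an output or inserts an input. Blindness is defined for monitors as for formulas. The monitors used in \cite{Bi23} are blind, but the monitor syntax there does not explicitly require this. We treat both readings.

Levels, heads and instances carry over to monitors. Sums, recursions and prefixes take the place of conjunctions, fixpoints and necessities, and only prefixes with $\pi\ne\bullet$ count towards the level. The transitions of $u\inst s$ are exactly those of the prefixes $r\inst{s|_{\ell(r)}}$ with $r\in\hd(u)$. This also holds for unguarded recursion, because derivations are finite.

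\section{Enforcement}

For a property $P$, let $P/t=\{q\mid p\wk{t}q\text{ for some }p\in P\}$.

\begin{defi}[Adequate enforcement \cite{Bi23}]
A monitor $m$ is
\begin{itemize}
\item \emph{sound} for $P$ if either $P$ is empty or $m[p]\in P$ for all $p\in\Sys$;
\item \emph{transparent} for $P$ if $m[p]\sim p$ for all $p\in P$;
\item \emph{eventually transparent} for $P$ if $p\in\Sys$, $m[p]\wk{t}n[q]$ and $q\in P/t$ imply $n[q]\sim q$.
\end{itemize}
It \emph{adequately enforces} $P$ if it is sound and eventually transparent. In that case $P$, and any formula denoting it, is \emph{enforceable}.
\end{defi}

Since $P\subseteq\Sys$, soundness includes the receptiveness of $m[p]$. Taking $t=\varepsilon$ shows that eventual transparency implies transparency.

\begin{rem}
In \cite{Bi23}, eventual transparency is defined only for $\sHML$, with a formula $\mathit{after}(\varphi,t)$ in place of $\sem\varphi/t$. The two definitions agree. For $t\in L(\varphi)$, that formula is, up to unfolding, the conjunction of the tokens present after $t$. For other $t$ it is unsatisfiable. It therefore denotes $\Sys(t^{-1}L(\varphi))$, which equals $\sem\varphi/t$ by \eqref{eq:sys} and Lemma~\ref{lem:traces}.
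\end{rem}

We verify both of our synthesis functions with the following criterion.

\begin{lem}\label{lem:guard}
Let $\mathcal G$ be a set of pairs $(m,L)$ of a monitor and a safety language. Suppose that, for every $(m,L)\in\mathcal G$:
\begin{enumerate}
\item[(a)] $m$ has a step $\alpha/\alpha$ for every action $\alpha\in L$;
\item[(b)] every step from $m$ to a monitor $n$ is either $\alpha/\alpha$ with $\alpha\in L$ and $(n,\alpha^{-1}L)\in\mathcal G$, or $\alpha/\tau$ with $\alpha\notin L$ and $(n,L)\in\mathcal G$.
\end{enumerate}
Then $m$ adequately enforces $\Sys(L)$ for every $(m,L)\in\mathcal G$.
\end{lem}
\begin{proof}
By (b) and induction on the run, $m[p]\wk{t}(\xrightarrow{\tau})^*\,n[q]$ implies $t\in L$ and $(n,t^{-1}L)\in\mathcal G$. The visible actions of such an $n[q]$ are exactly those of $q$ that lie in $t^{-1}L$. Since $q$ is receptive and $L$ is input-closed, $m[p]$ is receptive. Thus $m[p]\in\Sys(L)$.

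The relation $\{(n[q],q)\mid(n,K)\in\mathcal G,\ q\in\Sys(K)\}$ is a strong bisimulation. Silent moves of $q$ are copied. Its visible actions lie in $K$, so (a) and (b) say that they are forwarded and never disabled. There are no other moves. Since $\Sys(L)/t=\Sys(t^{-1}L)$, eventual transparency follows.
\end{proof}

\section{Characterising the Enforceable Properties}

In a deterministic formula, a fixpoint variable may be a conjunct next to further necessities. A monitor recursion variable that stands for it should contribute only forwarding branches, because the disabling and default branches depend on the whole head. We therefore split the synthesis into two functions. The auxiliary functions $\dis$ and $\mathrm{def}$ are essentially those of \cite{Bi23}.

\begin{defi}[Synthesis]\label{def:syn}
Fix a finite, possibly empty, set $\Pi$ of ports on which to unblock the system. Put $\syn(\fls)=\id$. For occurrences in a deterministic formula $\varphi\ne\fls$, define
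\begin{gather*}
\pass(\tru)=\pass([\pi,c]\fls)=0,\qquad \pass(X)=X,\qquad \pass(\mx X.\psi)=\rec X.\pass(\psi),\\
\pass(\textstyle\bigwedge_i\psi_i)=\sum_i\pass(\psi_i),\qquad
\pass([\pi,c]\psi)=(\pi,c).\syn(\psi)\quad(\psi\ne\fls),\\
\syn(u)=\rec Y.\Bigl(\pass(u)+\sum_{[\pi,c]\fls\,\in\,\hd(u)}\dis(\pi,c,Y)+\mathrm{def}(u)\Bigr).
\end{gather*}
Here $Y$ is fresh, and
\begin{align*}
\dis((x)!(y),c,Y)&=((x)!(y),c,\bullet).Y,\\
\dis((x)?(y),c,Y)&=\textstyle\sum_{b\in\Pi}(\bullet,c\{b/x,v_0/y\},b?v_0).Y,\\
\mathrm{def}(u)&=((x)?(y),\textstyle\bigwedge_j\neg c_j).\id,
\end{align*}
where the $c_j$ are the conditions of the input necessities in $\hd(u)$. In $\dis$ and $\mathrm{def}$, the variables bound by the copied necessities are renamed to fresh variables $x,y$.
\end{defi}

\begin{exa}
Up to an empty summand, $\pass(\varphi_{\mathrm{reply}})$ is
\[
\rec X.((x)!(y)).\rec Y.\Bigl(X+\sum_{b\in\Pi}(\bullet,b\ne x,b?v_0).Y+((z)?(y'),z=x).\id\Bigr).
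\]
The summand $X$ lets the monitor forget the old port and record the new one in a single transition.
\end{exa}

\begin{thm}[Exact Enforceability]\label{thm:main}
Let $P$ be any property, for instance the denotation of a $\rHML$ formula. The following are equivalent.
\begin{enumerate}
\item[(1)] Some blind monitor is sound and transparent for $P$.
\item[(2)] Some blind disabling monitor adequately enforces $P$.
\item[(3)] $P=\sem\varphi$ for some $\varphi\in\sdet$.
\end{enumerate}
The equivalence also holds with ``blind'' deleted and $\sdet^+$ in place of $\sdet$.
\end{thm}
\begin{proof}
The empty property satisfies all three statements, with $\id$ and $\fls$ as witnesses. Let $P$ be nonempty. Statement (2) implies (1), and (3) implies (2) by Proposition~\ref{prop:syn} below. If (1) holds, Propositions~\ref{prop:safety} and~\ref{prop:extract} give a deterministic scheme $A$ with $P=\Sys(L(A))$. Its language is input-closed, and it is blind if the monitor is. Lemmas~\ref{lem:unfold} and~\ref{lem:traces} then give (3).
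\end{proof}

\begin{rem}\label{rem:weak}
It matters that transparency is defined in \cite{Bi23} by strong bisimilarity. The monitor $(\bullet,\mathsf{true},a!v).\rec X.((x)!(y),\mathsf{true},\bullet).X$ makes every system $\approx$-equivalent to $a!v.\nil$. With $\approx$ in place of $\sim$, it would be sound and transparent for the $\approx$-class of that system, which no safety formula defines.
\end{rem}

\subsection{Enforceability Proofs}

We begin with the correctness of the synthesis.

\begin{prop}[Synthesis]\label{prop:syn}
For every $\varphi\in\sdet^+$ other than $\fls$, the disabling monitor $\syn(\varphi)$ adequately enforces $\sem\varphi$. It is blind if $\varphi$ is.
\end{prop}
\begin{proof}
The syntactic claims are immediate. Let $u$ be $\varphi$ or a continuation other than $\fls$. Then $u$ and its translation $\syn(u)$ have the same level. For a stack $s$ of that length, put $n=\syn(u)\inst s$ and $\Gamma=\hd(u)\inst s$.

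The prefixes in the head of $\pass(u)$ are the translations of the non-violating members of $\hd(u)$. The monitor $n$ has no enabling or adapting steps. At most one token of $\Gamma$ fires on a given $\alpha$, so the steps of $n$ that consume $\alpha$ are as follows.
\begin{itemize}
\item \emph{A non-violating token $(r,s')$ fires.} Let $u'$ be the continuation of $r$. The only step is $\alpha/\alpha$, to $\syn(u')\inst{s'\alpha}$. Moreover, $\Gamma\cdot\alpha=\hd(u')\inst{s'\alpha}$.
\item \emph{A violating token fires.} Then $\alpha\notin L(\Gamma)$, and the only possible step is $\alpha/\tau$, back to $n$. For an output, the suppression branch excludes the default step. For an input, the condition of $\mathrm{def}(u)$ is false.
\item \emph{No token fires.} Then $\Gamma\cdot\alpha=\emptyset$, and the only step is $\alpha/\alpha$, to $\id$. It comes from $\mathrm{def}(u)$ for an input, and is the default step for an output.
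\end{itemize}
Hence Lemma~\ref{lem:guard} applies to the set consisting of $(\id,\Act^*)$ and those pairs $(n,L(\Gamma))$ for which $L(\Gamma)$ is input-closed. This set contains $(\syn(\varphi),L(\varphi))$, and Lemma~\ref{lem:traces} completes the proof.
\end{proof}

For the converse, fix a nonempty property $P$ and a monitor $m$ that is sound and transparent for it. Put
\[
T=\textstyle\bigcup_{p\in P}\tr(p).
\]
This is a safety language, because the members of $P$ are receptive.

A single equivalence $m[p]\sim p$ does not say that $m$ leaves the runs of $p$ alone, since a bisimulation may match an edited run with a different run of $p$. We exclude this by marking the end of one run with a silent step. The property cannot detect the mark, and the monitor cannot remove it.

\begin{lem}[Rigidity]\label{lem:rigid}
Suppose that a sequence of steps from $m$ to $n$ consumes $t=\alpha_1\cdots\alpha_k\in T$. Then:
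\begin{enumerate}
\item[(1)] the sequence is $\alpha_1/\alpha_1,\dots,\alpha_k/\alpha_k$;
\item[(2)] if $t\alpha\in T$, then $n$ has a step $\alpha/\alpha$;
\item[(3)] if $n$ has a step $\gamma/\alpha$ with $\alpha$ visible, then $t\alpha\in T$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take $p_0\in P$ with $t\in\tr(p_0)$. Replace the transitions of its LTS by the weak transitions $\wk\alpha$, $\alpha\in\Act$. This preserves receptiveness and the $\approx$-class of every state. We may therefore assume that the LTS has no $\tau$ transitions and contains a path $p_0\xrightarrow{\alpha_1}\cdots\xrightarrow{\alpha_k}p_k$.

Add new states $q_0,\dots,q_k$. For $i<k$, the state $q_i$ has all the transitions of $p_i$, together with $q_i\xrightarrow{\alpha_{i+1}}q_{i+1}$. The only transition of $q_k$ is $q_k\xrightarrow{\tau}p_k$. The new states are receptive, and the pairs $(q_i,p_i)$ together with the identity relation witness $q_0\approx p_0$. So $q_0\in P$, and transparency gives $m[q_0]\sim q_0$.

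Let the given steps be $\gamma_1/\mu_1,\dots,\gamma_h/\mu_h$. Running them along the new states gives
\[
m[q_0]\xrightarrow{\mu_1}\cdots\xrightarrow{\mu_h}n[q_k]\xrightarrow{\tau}n[p_k].
\]
By bisimilarity, a path labelled $\mu_1\cdots\mu_h$ leads from $q_0$ to a state bisimilar to $n[q_k]$. That state has a $\tau$ transition, so it is $q_k$. The only path from $q_0$ to $q_k$ is labelled $\alpha_1\cdots\alpha_k$. Thus $h=k$ and $\mu_i=\alpha_i$ for all $i$. Since $k$ steps consume $k$ actions, no $\gamma_i$ is $\bullet$, and so $\gamma_i=\alpha_i$.

(2) Choose $p_0$ and the path above so that $p_k$ has an $\alpha$ transition. We showed that $n[q_k]\sim q_k$, and matching the $\tau$ transition gives $n[p_k]\sim p_k$. So $n$ has a step $\gamma/\alpha$, where either $\gamma=\bullet$ or $p_k$ has a $\gamma$ transition. Appending this step gives a sequence that still consumes a trace of $T$. By (1), $\gamma=\alpha$.

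(3) Let $t'$ be $t\gamma$ with $\bullet$ erased. By (1), the system $m[\sys(t',\nil)]$ has the trace $t\alpha$. It belongs to $P$ by soundness.
\end{proof}

\begin{prop}[Safety]\label{prop:safety}
$P=\Sys(T)$.
\end{prop}
\begin{proof}
The inclusion $P\subseteq\Sys(T)$ holds by definition. For the other one, relate $n[q]$ to $q$ whenever some sequence of steps from $m$ to $n$ consumes a trace $t$ with $q\in\Sys(t^{-1}T)$. Silent moves of $q$ are copied. By Lemma~\ref{lem:rigid}(1), every other move of $n[q]$ forwards an action of $q$ unchanged. By Lemma~\ref{lem:rigid}(2), every visible action of $q$ can be forwarded. So the relation is a strong bisimulation.

For $p\in\Sys(T)$ we thus have $p\sim m[p]$. Soundness gives $m[p]\in P$, and hence $p\in P$.
\end{proof}

It remains to describe $T$ finitely. The monitor may be nondeterministic, but Lemma~\ref{lem:rigid} applies to all of its runs, so we may follow any one of them. We prefer prefixes of lower level, because their conditions can be negated within the scope of the others.

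\begin{prop}[Extraction]\label{prop:extract}
There is a deterministic scheme $A$ with $L(A)=T$. It is blind if $m$ is.
\end{prop}
\begin{proof}
For each occurrence $u$ in $m$ we define a set $R(u)$ of rules. Let $r_1,\dots,r_k$ be the prefixes of $\hd(u)$ in which neither $\pi$ nor $\xi$ is $\bullet$, listed by nondecreasing level, and let $u_i$ be the continuation of $r_i$. Write $x,y$ for the port and payload of the current action. The \emph{test} $e_i$ is the conjunction of:
\begin{itemize}
\item the condition of $r_i$;
\item the equation between $x$ and the port of the action $\xi$ of $r_i$;
\item for output prefixes only, the equation between $y$ and the payload of $\xi$.
\end{itemize}
The set $R(u)$ consists of the following rules.
\begin{itemize}
\item For each $i$, a rule with the level and direction of $r_i$ and successor set $R(u_i)$. Its condition says that $e_i$ holds and that no earlier test of the same direction does.
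\item A violating input rule of level $\ell(u)$, whose condition says that no input test holds.
\item A violating output rule of level $\ell(u)$, whose condition says that no output test holds, but that the condition of some prefix in $\hd(u)$ with an output pattern does.
\end{itemize}
By the ordering of the prefixes, each condition mentions only stack entries available at the level of its rule. The rules of $R(u_i)$ have level at most $\ell(r_i)+1$. Taking $I_A=R(m)$ therefore gives a scheme. It is deterministic by construction, and blind if $m$ is.

We show by induction on $t\in T$ that $A$ reads $t$ without rejecting, and that some sequence of steps consuming $t$ leads from $m$ to a monitor $n$ for which one of the following holds:
\begin{itemize}
\item the token set after $t$ is $R(u)\inst s$ and $n=u\inst s$;
\item the token set after $t$ is empty and $n=\id$.
\end{itemize}
In the inductive step we also show that the next action $\alpha$ is rejected if and only if $t\alpha\notin T$. As $T$ and $L(A)$ are prefix-closed, this proves $L(A)=T$.

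The claim holds for $t=\varepsilon$. If the token set is empty and $n=\id$, then $t\alpha\in T$ by Lemma~\ref{lem:rigid}(3), and nothing changes. Otherwise there are three cases.
\begin{itemize}
\item \emph{The rule for $r_i$ fires.} If $\alpha$ is an output, $r_i$ gives a step $\alpha/\alpha$, so $t\alpha\in T$ by Lemma~\ref{lem:rigid}(3). If $\alpha$ is an input, $r_i$ gives a step $\gamma/\alpha$, where $\gamma$ is an input on the same port. Again $t\alpha\in T$. Input-closure gives $t\gamma\in T$, and Lemma~\ref{lem:rigid}(1) gives $\gamma=\alpha$. In both cases, with $s'=s|_{\ell(r_i)}\alpha$, the monitor moves to $u_i\inst{s'}$ and the token set to $R(u_i)\inst{s'}$.
\item \emph{A violating rule fires.} No test holds, so $n$ has no transition $\alpha\tto\alpha$. It has no default step on $\alpha$ either, since $\alpha$ is an input or $n$ has a transition on $\alpha$. By Lemma~\ref{lem:rigid}(2), $t\alpha\notin T$.
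\item \emph{No rule fires.} Then $\alpha$ is an output on which $n$ has no transition. By Lemma~\ref{lem:rigid}(1), $n$ has no enabling step, so it has the default step to $\id$. The token set becomes empty, and $t\alpha\in T$ by Lemma~\ref{lem:rigid}(3).\qedhere
\end{itemize}
\end{proof}

\section{The Boundary of Enforceability}

We now locate $\sdet$ between the two known fragments. The lower bounds in this section allow arbitrary conditions, and hold whether or not monitors are blind. They use the following consequence of \eqref{eq:sys} and Proposition~\ref{prop:extract}: if $\varphi\in\sHML$ is satisfiable and enforceable, then $L(\varphi)$ is the language of a deterministic scheme. Within traces, we abbreviate the output $b!v_0$ to $b$.

\begin{thm}[Strictness]\label{thm:strict}\
\begin{enumerate}
\item[(1)] The formula $\varphi_{\mathrm{reply}}$ is enforceable, but is not equivalent to any $\snf$ formula.
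\item[(2)] No monitor is both sound and transparent for the $\sHML$ formula $\varphi_{\mathrm{alt}}$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Enforceability follows from Theorem~\ref{thm:main}. Suppose that a normal form is equivalent to $\varphi_{\mathrm{reply}}$. Its scheme is deterministic and has language $L=L(\varphi_{\mathrm{reply}})$. Within its initial set, and within each successor set, all rules have the same level.

Let $t$ be a sequence of outputs after which the tokens have level $j$. For every port $b$, we have $tb\in L$ and $(tb)^{-1}L\ne\Act^*$, so a non-violating token fires on $b$. As there are finitely many tokens, two ports $b\ne b'$ fire the same token $(r,s)$. If the rules of $\nxt(r)$ had level at most $j$, the token sets after $tb$ and $tb'$ would be equal. This is impossible, because the input $b?v_0$ is allowed after $tb$ and not after $tb'$. So the tokens after $tb$ have level $j+1$. Starting from $t=\varepsilon$, we obtain unbounded levels in a finite scheme.

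(2) Suppose that a deterministic scheme has language $L=L(\varphi_{\mathrm{alt}})$. Call $(t,r,s,V)$ a \emph{stage} if $t\in L$ is a sequence of outputs, $(r,s)$ is a non-violating token present after $t$, and $V$ is an infinite set of ports on each of which this token fires.

If $t$ is a sequence of outputs and $tb\in L$, then $(tb)^{-1}L\ne\Act^*$, so a non-violating token fires on $b$ after $t$. By the pigeonhole principle, there is thus a stage with $t=\varepsilon$. We show that every stage yields one whose rule has a higher level, which is a contradiction.

Given a stage, fix $b\in V$. By determinism, the token set after $tb$ is $\nxt(r)\inst{sb}$. For each $b'\in V\setminus\{b\}$ we have $tbb'\in L$, so a non-violating token of this set fires on $b'$. Let $r_{b'}$ be its rule.

If $\ell(r_{b'})\le\ell(r)$, this token is $(r_{b'},s|_{\ell(r_{b'})})$. It then also belongs to $\nxt(r)\inst{sb'}$, which is the token set after $tb'$. Since it fires on $b'$, determinism implies that no violating token does. Hence $tb'b'\in L$, which is false.

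So $\ell(r_{b'})=\ell(r)+1$ for all $b'\in V\setminus\{b\}$. Infinitely many of these ports share the same rule $r'$. If $V'$ is the set of those ports, then $(tb,r',sb,V')$ is the required stage.
\end{proof}

\begin{exa}\label{ex:conj}
Let
\[
\psi=\mx X.[(x)!(y)]\bigl([(z)!(y'),z=x]\fls\wedge[(z')!(y''),z'\ne x]X\bigr).
\]
This formula compares the ports of outputs $2i-1$ and $2i$ of the initial block, while $[(x')!(y''')]\psi$ compares those of outputs $2i$ and $2i+1$. Both are normal forms, and their conjunction is equivalent to $\varphi_{\mathrm{alt}}$. Thus the enforceable properties are not closed under conjunction.
\end{exa}

A formula can be enforceable without being written deterministically. The next theorem shows that neither enforceability nor its failure is semi-decidable.

\begin{thm}[Undecidability]\label{thm:undec}
Suppose that ports, values and conditions are effectively presented, and that conditions can be evaluated effectively. Then the set of enforceable $\sHML$ formulas is $\Sigma^0_2$-complete. Hardness holds already for formulas that only compare ports for equality.
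\end{thm}
\begin{proof}
By Theorem~\ref{thm:main} and Lemmas~\ref{lem:traces} and~\ref{lem:unfold}, a formula $\varphi\ne\fls$ is enforceable if and only if some scheme $A$ is deterministic and satisfies $L(A)=L(\varphi)$. If monitors must be blind, so must $A$. For a given $A$, both requirements are universal quantifications of decidable statements over stacks, actions and traces. So the problem is in $\Sigma^0_2$.

For hardness, we reduce from the $\Sigma^0_2$-complete problem of deciding whether the $e$-th recursively enumerable set $W_e$ is finite \cite{Soa87}. We use counter machines with increments, decrements and zero tests. Counters start at zero, and a decrement requires a positive counter. From $e$ we construct a machine $M$ that increments its first counter an arbitrary number $n$ of times, and then runs a deterministic program that accepts exactly when $n\in W_e$. Thus $M$ has one accepting run for each $n\in W_e$, and no others.

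\emph{Encoding runs.} Reserve distinct ports $0$, $\#$, and one for each instruction of $M$. A \emph{code} is a sequence of outputs, none on $\#$, whose ports read $\delta_1d_1d'_1\cdots\delta_kd_kd'_k$ and satisfy the following conditions.
\begin{enumerate}
\item[(a)] The instructions $\delta_1\cdots\delta_k$ form a path from the initial to the accepting control state.
\item[(b)] Zero tests have $d_j=d'_j=0$, decrements have $d_j\ne0$, and increments have $d'_j\ne0$.
\item[(c)] If $i$ is the last position before $j$ that concerns the same counter, then $d_j=d'_i$. If there is no such position, then $d_j=0$.
\item[(d)] Increments at distinct positions $j$ have distinct \emph{targets} $d'_j$.
\item[(e)] If $i<j$, $\delta_i$ is an increment, $\delta_j$ is a decrement and $d_j=d'_i$, then $d'_j=d_i$.
\end{enumerate}
Represent each counter by a list that starts with $0$ and continues with the targets of its increments that have not yet been undone. By induction on $j$, conditions (b), (c) and (e) force $d_j$ and $d'_j$ to be the last entry of the relevant list before and after $\delta_j$. Condition (b) then makes every test and decrement legal. So the instructions of a code form an accepting run. Conversely, an accepting run together with any choice of distinct targets outside $\{0,\#\}$ gives a code.

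Let $L$ consist of the traces that either have no output on $\#$, or whose part before the first such output is a code. We describe a blind scheme for $L$.

Rules of level $0$ simulate a finite automaton. It checks the shape of the trace, conditions (a) and (b), and the second sentence of (c), and it rejects an output on $\#$ that arrives before the path is complete. At each position $i$ it also starts tokens for the remaining conditions. The tokens for (c) and (d) store $d'_i$, and the token for (e) stores $d_i$ and $d'_i$. Each token keeps its stack fixed, follows the later instructions with finite control, and makes the comparisons that its condition prescribes. A token that finds a fault hands over to rules of level $0$, which wait for the first output on $\#$ and reject it. No token survives an output on $\#$.

By Lemma~\ref{lem:unfold}, we can compute $\varphi_e\in\sHML$ with $L(\varphi_e)=L$.

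\emph{If $W_e$ is finite}, the lengths of codes are bounded by some $K$. Being a code of length $i$ is a Boolean combination $\mathrm{code}_i$ of equalities on the ports $x_1,\dots,x_i$. Up to renaming of binders, define
\begin{align*}
\psi_{K+1}&=\mx X.\bigl([(x)?(y)]X\wedge[(x)!(y),x\ne\#]X\wedge[(x)!(y),x=\#]\fls\bigr),\\
\psi_i&=[(x)?(y)]\psi_{K+1}\wedge[(x_{i+1})!(y),x_{i+1}\ne\#]\psi_{i+1}\wedge[(x)!(y),x=\#\wedge\neg\mathrm{code}_i]\fls
\end{align*}
for $0\le i\le K$. Then $\psi_0\in\snf$ and $L(\psi_0)=L$. So $\varphi_e$ is enforceable.

\emph{If $W_e$ is infinite}, suppose that a deterministic scheme with levels at most $h$ has language $L$. Choose $n\in W_e$ with $n-1>h+1$, and a set $U$ of $N$ unreserved ports. For each $E\subseteq U$ of size $n-1$, let $t_E$ encode the first $n-1$ increments of the run for $n$, with the members of $E$ as targets and with all payloads $v_0$.

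If $E\ne E'$, choose $b\in E'\setminus E$. Complete $t_E$ to a code $t_Et'$ whose $n$-th increment has target $b$. Then $t_Et'\#\in L$, whereas $t_{E'}t'\#\notin L$ by (d). So the $\binom N{n-1}$ traces $t_E$ lead to distinct token sets.

By determinism, each of these sets is empty or has the form $\nxt(r)\inst s$, where $s$ consists of at most $h+1$ pairs taken from the trace. There are $O(N^{h+1})$ such sets, which is a contradiction for large $N$. So $\varphi_e$ is not enforceable.
\end{proof}

\section{Synthesising Forking Monitors}

Example~\ref{ex:conj} suggests that the monitors lack a form of conjunction. We add one, and show that it closes the gap to $\sHML$ exactly.

\begin{defi}[Forking monitors]
Extend the monitor syntax with a \emph{fork} $m\otimes n$. We require recursion to be guarded. We also require that no fork be reachable from a summand by descending through sums and recursions and jumping from variables to their binders. Every closed monitor then unfolds to a finite product $n_1\otimes\dots\otimes n_k$ of \emph{threads}, each a sum or a prefix, and we identify the monitor with this product.

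A thread has the transitions defined earlier. It \emph{passes} $\alpha$ to $n'$ if it has a transition $\alpha\tto\alpha$ to $n'$. It also passes $\alpha$ to $\id$ if $\alpha$ is an output on which it has no transition. For $k\ge2$, the product has the following transitions.
\begin{itemize}
\item If every $n_i$ passes $\alpha$ to $n'_i$, it has a transition $\alpha\tto\alpha$ to $n'_1\otimes\dots\otimes n'_k$.
\item If some $n_i$ has a transition $\gamma\tto\gamma'$ to $n_i'$ with $\gamma\ne\gamma'$, it has a transition with the same label that replaces $n_i$ by $n'_i$.
\end{itemize}
Steps and instrumentation are as in Definition~\ref{def:steps}.
\end{defi}

Thus an action is forwarded only when all threads agree, and an intervention by one thread leaves the others where they were. The second feature is what preserves eventual transparency.

\begin{defi}[Forking synthesis]
Let $\bar\pi$ be a pattern of the direction opposite to $\pi$, and put $\mathrm{rest}(\pi,c)=(\pi,\neg c).\id+(\bar\pi).\id$. Reading the empty product as $\id$, define
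\begin{gather*}
\fork(\tru)=\fork(\fls)=\id,\qquad\fork(X)=X,\\
\fork(\mx X.\varphi)=\rec X.\fork(\varphi),\qquad
\fork(\textstyle\bigwedge_i\varphi_i)=\bigotimes_i\fork(\varphi_i),\\
\fork([\pi,c]\varphi)=
\begin{cases}
\rec Y.\bigl(\dis(\pi,c,Y)+\mathrm{rest}(\pi,c)\bigr)&\text{if }\varphi=\fls,\\
(\pi,c).\fork(\varphi)+\mathrm{rest}(\pi,c)&\text{otherwise.}
\end{cases}
\end{gather*}
\end{defi}

For a fixed $\Pi$, the size of $\fork(\varphi)$ is linear in that of $\varphi$. The number of threads may grow at runtime.

\begin{thm}[Exact Enforceability with Forks]\label{thm:fork}
For every property $P$, the following are equivalent.
\begin{enumerate}
\item[(1)] Some blind forking monitor is sound and transparent for $P$.
\item[(2)] Some blind disabling forking monitor adequately enforces $P$.
\item[(3)] $P=\sem\varphi$ for some $\varphi\in\sHML$.
\end{enumerate}
The equivalence also holds with ``blind'' deleted and $\sHML^+$ in place of $\sHML$.
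\end{thm}
\begin{proof}
As before, we may assume that $P$ is nonempty, and (2) implies (1).

\emph{(3) implies (2).} The monitor $\fork(\varphi)$ is disabling, and is blind if $\varphi$ is. Consider a product $n$ of copies of $\id$ and of monitors $\fork(r)\inst s$, where $(r,s)$ is a token of $\varphi$. Let $\Gamma$ be the set of tokens that occur in it.

If $\Gamma$ does not reject $\alpha$, every thread has exactly one transition $\alpha\tto\alpha$, and the resulting product corresponds to $\Gamma\cdot\alpha$. If $\Gamma$ rejects $\alpha$, the thread of a violating token that fires does not pass $\alpha$. All other transitions come from $\dis$. They give steps $\alpha/\tau$ for actions that $\Gamma$ rejects, and they leave the product unchanged. The product has a transition on every output, so it has no default steps.

Hence Lemma~\ref{lem:guard} applies to those pairs $(n,L(\Gamma))$ for which $L(\Gamma)$ is input-closed. One of them is $(\fork(\varphi),L(\varphi))$.

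\emph{(1) implies (3).} The proofs of Lemma~\ref{lem:rigid} and Proposition~\ref{prop:safety} use Definition~\ref{def:steps} but not the monitor syntax, so they still apply. We adapt Proposition~\ref{prop:extract}.

For an occurrence $u$, let $\mathrm{thr}(u)$ be the set of sums and prefixes first met when following forks, recursions and variables from $u$. No fork is met when computing the head of such a sum or prefix $w$. We can therefore define $R(w)$ as before, except that the successor set of the rule for $r_i$ is now $\bigcup_{w'\in\mathrm{thr}(u_i)}R(w')$. The initial set is $\bigcup_{w\in\mathrm{thr}(m)}R(w)$. This gives a scheme $A$, which is blind if $m$ is.

The invariant is now the following. For $t\in T$, some sequence of steps consuming $t$ leads to a product $n$ of copies of $\id$ and of threads $w\inst s$, and the token set after $t$ is the union of the corresponding sets $R(w)\inst s$. Consider the next action $\alpha$.
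\begin{itemize}
\item \emph{A violating token fires.} Its thread does not pass $\alpha$, so $n$ has no transition $\alpha\tto\alpha$. If $\alpha$ is an output, that thread has some other transition on $\alpha$. So does $n$, which excludes the default step. By Lemma~\ref{lem:rigid}(2), $t\alpha\notin T$.
\item \emph{No violating token fires.} In each thread $w\inst s$, either the rule for some prefix fires, or $\alpha$ is an output that the thread passes to $\id$. A prefix whose rule fires has a transition $\alpha\tto\alpha$. For outputs, its test says so. For inputs, a change of payload would give $n$ a step $\gamma/\alpha$ with $\gamma\ne\alpha$ on the same port, which Lemma~\ref{lem:rigid} and input-closure exclude as before. Thus all threads pass $\alpha$, and $n$ has a step $\alpha/\alpha$ that preserves the invariant. (If $n$ is a single thread, this may be the default step, as in Proposition~\ref{prop:extract}.) By Lemma~\ref{lem:rigid}(3), $t\alpha\in T$.
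\end{itemize}
So $L(A)=T$, and Lemmas~\ref{lem:unfold} and~\ref{lem:traces} give (3).
\end{proof}

\section{Conclusions and Related Work}

We have strengthened the enforceability theorem of \cite{Bi23} to a characterisation. For blind monitors, in terms of the properties expressed,
\[
\snf\ \subsetneq\ \sdet=\text{enforceable}\ \subsetneq\ \sHML=\text{enforceable with forks}.
\]
Both equalities hold whether monitors may use all transformations or only disable actions, and whether transparency is plain or eventual.

\paragraph{Future work.}
Remark~\ref{rem:weak} shows that a weaker notion of transparency admits properties beyond safety, and we have not characterised them. Theorem~\ref{thm:undec} leaves room for decidable subclasses, such as formulas with equality conditions whose fixpoints have no free data variables. We have also not studied our monitors under the optimality measure of \cite[Section~6]{Bi23}.

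\paragraph{Related work.}
Schneider \cite{Sch00} and Ligatti, Bauer and Walker \cite{LBW05} began the study of enforceability in linear time. There, insertions allow a monitor to go beyond safety, in contrast with Theorem~\ref{thm:main}. Unidirectional enforcement of branching-time properties is developed in \cite{Sup18,Uni23}. The model and correctness criteria used here, and the treatment of violating and unspecified actions in Definition~\ref{def:syn}, are those of \cite{Bi23}.

The closest upper bound is Cassar's maximality result for monitors that drop actions \cite{Cas20}. It parallels the maximality result for runtime verification of Francalanza, Aceto and Ing\'olfsd\'ottir \cite{FAI17}. Lemma~\ref{lem:rigid} allows us to treat enabling and adapting monitors as well, and Proposition~\ref{prop:extract} identifies the exact fragment when data binders have unrestricted scope.

Aceto et al.\ \cite{Data25} study linear-time monitorability with data. They show that the normal form of \cite{Sup18} loses expressiveness, and they obtain undecidability results for monitorability. The existence of a gap between $\snf$ and $\sHML$ is therefore due to them. Theorem~\ref{thm:strict} shows that the boundary of enforceability lies strictly inside this gap. The obstacle to enforcing $\varphi_{\mathrm{alt}}$ is the scoping of binders rather than unbounded memory, since a deterministic automaton with one register recognises its language. Conjunctive parallel monitors are used for verification in \cite{Adv19,Data25}, and our fork adapts that idea to monitors that edit behaviour.

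Schemes are close in spirit to the automata with bounded binder depth of Kurz, Suzuki and Tuosto \cite{KST12}. Libkin, Tan and Vrgo\v{c} \cite{LTV15} show that scoped binders are weaker than registers for regular expressions over data words. The proof of Theorem~\ref{thm:undec} uses the standard technique of detecting faults in an encoded computation, as in Neven, Schwentick and Vianu \cite{NSV04}. Clemente, Lasota and Pi\'orkowski \cite{CLP22} prove that the analogous determinisability problem for register automata is undecidable.

\end{document}
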